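\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newenvironment{pf}{\begin{proof}}{\end{proof}}

\newcommand{\BH}{\mathbf{H}^3}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Si}{S^2_{\infty}}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Non-properly Embedded Least Area Planes in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a least area plane in $\BH$ which spans a simple closed curve at infinity need not be proper, even when the curve is real analytic. Every smooth simple closed curve which bounds an area minimizing surface of positive genus also bounds a non-properly embedded plane which minimizes area among oriented surfaces of any topology. Such curves are dense. A second construction gives a non-proper least area plane which is a submanifold and spans a simple closed curve. This answers a question of Coskunuzer and disproves his properness conjecture.
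\end{abstract}

\maketitle

\section{Introduction}

A complete embedded minimal surface of finite topology in $\BR^3$ is proper, by a theorem of Colding and Minicozzi \cite{CM} which was extended by Meeks and Rosenberg \cite{MR}. In $\BH$ this fails. Starting from an idea of Freedman and He (see \cite{Ga2}), Coskunuzer \cite{Co3} constructed a complete, non-properly embedded minimal plane in $\BH$, and later examples of arbitrary topology \cite{Co4}. Other non-proper planes are due to Coskunuzer, Meeks and Tinaglia \cite{CMT}, for every constant mean curvature in $[0,1)$, and to Hoffman and White \cite{HW}.

The plane in \cite{Co3} is not least area, and that paper asks whether a non-proper least area plane exists. The planes in \cite{CMT,HW} belong to minimal foliations of regions bounded by catenoids, which gives them minimizing properties in those regions. In none of these examples is the asymptotic boundary a simple closed curve, and for such curves properness has been expected. Every simple closed curve bounds some properly embedded least area plane \cite{So,Co1}, and it is conjectured in \cite{Co1,Co2} that \emph{every} least area plane which it bounds is proper. For curves with at least one smooth point, this is stated as Theorem 5.2 of \cite{Co2}.

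We show that the conjecture, and also that statement, are false (see Final Remarks for the gaps in \cite{Co2}). Properness fails even for smooth curves, and even for planes which minimize area among oriented surfaces of any topology.

\medskip
\noindent{\bf Theorem \ref{smooth}} Let $\Gamma$ be a smooth simple closed curve in $\Si$ which bounds a properly embedded area minimizing surface $M$ of positive genus. Then on each side of $M$ there is a complete, non-properly embedded, area minimizing plane $\Sigma$ with $\PI\Sigma=\Gamma$.
\medskip

The hypothesis holds for a $C^0$-open and dense set of smooth curves, which includes real analytic ones (Corollary \ref{dense}). These planes are leaves of laminations, and embedded means injectively immersed. The conjecture remains false if we require the plane to be a submanifold, that is, homeomorphic to its image.

\medskip
\noindent{\bf Theorem \ref{wild}} There is a simple closed curve in $\Si$, equal to a round circle outside an arbitrarily small set, which bounds a complete least area plane that is a submanifold of $\BH$ and is not proper.
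\medskip

The first theorem is proved as follows. Among the laminations which can be calibrated together with $M$ we take a maximal one. If a complementary region had nontrivial first cohomology, convex duality would produce a further leaf in it. Hence these regions have no first homology, and this forces planes to appear on their boundaries. The duality is the max flow/min cut principle \cite{Fe,Ba2}, and calibrated laminations are studied in \cite{BC,Ba1}. Adding a leaf for a cohomology class is modeled on Bangert's heteroclinic minimizers \cite{Ban} and on Gabai's construction of taut foliations \cite{Ga1}.

For the second theorem we follow Freedman and He and join infinitely many planes by bridges at infinity. We prove a bridge principle for least area planes, in the spirit of the one of Martin and White \cite{MW} for area minimizing surfaces. The same principle allows us to squeeze the asymptotic boundary onto a simple closed curve. Wild curves were used earlier in the asymptotic Plateau problem by Lang \cite{La}.

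\section{The Construction for Smooth Curves}

We use the upper half space model $\BH=\{(x,z): x\in\BR^2,\ z>0\}$, and our curves lie in $\BR^2\subset\Si$. We write $CH(\Lambda)$ for the convex hull of a set $\Lambda\subset\Si$. Complete surfaces are connected and two-sided.

\begin{defn}
A surface is \emph{embedded} if it is injectively immersed, and \emph{proper} if compact sets have compact preimages. A \emph{least area disk} has the least area among all Lipschitz maps of a disk with the same boundary. A \emph{least area plane} is a complete embedded plane all of whose compact subdisks are least area. A complete embedded surface is \emph{area minimizing} if each of its compact subdomains has the least mass among integral currents with the same boundary.
\end{defn}

In particular an area minimizing plane is a least area plane. We use two standard facts. First, complete stable minimal surfaces in $\BH$ have uniformly bounded second fundamental form \cite{Sc}, so pointed sequences of them subconverge smoothly. Second, perimeter minimizing sets in a $3$-manifold have smooth boundary, and sequences of them subconverge with smooth, multiplicity one convergence of the boundaries \cite{Gi}.

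Let $\alpha\subset\BR^2$ be a smooth compact arc or a smooth simple closed curve. Near $\alpha$ we use the coordinates $(u,s)$, where $u\in\alpha$ and $s$ is the signed distance along the normal at $u$. The \emph{collar} $N_h(\alpha)=\{(u,s,z): |s|\le z\le h\}$ is a union of horizontal segments, one for each $(u,z)$. We call them \emph{rungs}.

\begin{lem}\label{collar}
Let $\Sigma$ be a complete stable minimal surface with $\PI\Sigma$ contained in a compact set $\Lambda$.
\begin{enumerate}
\item $\Sigma$ is unbounded and lies in $CH(\Lambda)$.
\item Suppose that near $\alpha$ the set $\Lambda$ is contained in a smooth curve extending $\alpha$. Then there are $h,C>0$, depending only on $\Lambda$ and $\alpha$, such that $|s|\le Cz^2$ on $CH(\Lambda)\cap N_h(\alpha)$, the surface $\Sigma$ is transverse to the rungs, and $(u,s,z)\mapsto(u,z)$ makes each component of $\Sigma\cap N_h(\alpha)$ a covering of $\alpha\times(0,h]$.
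\end{enumerate}
\end{lem}

\begin{pf}
Let $f$ be $\cosh$ of the distance to a point, or $\sinh$ of the signed distance to a geodesic plane. Then $\Delta f=2f$ on any minimal surface. If (1) failed, one of these functions would have a positive supremum on $\Sigma$, approached within a compact set. A pointed limit of $\Sigma$ would then violate the maximum principle.

At each point of $\alpha$ there are tangent open round disks of a fixed radius, on both sides, which miss $\Lambda$. The half balls over them miss $CH(\Lambda)$, which gives $|s|\le Cz^2$. So near a point of small height $z$, the surface stays within hyperbolic distance $O(z)$ of a vertical plane tangent to $\alpha$. By the curvature bound it is nearly parallel to that plane. The projection is therefore uniformly locally bi-Lipschitz, and it is a covering by completeness.
\end{pf}

The construction has three steps. We first describe the surfaces calibrated by a bounded vector field. We then choose the field so that these surfaces form a maximal lamination. Finally we find a non-proper plane among the leaves.

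\subsection{The Leaves}

A \emph{calibration} on an open set is a measurable vector field $X$ with $|X|\le1$ and $\operatorname{div}X=0$ weakly. Averaging $X$ over isometries near the identity gives smooth calibrations $X^k$ which converge to $X$ in $L^1_{loc}$. Let $F$ be a set of locally finite perimeter, with perimeter measure $|\partial F|$ and outer normal $\nu$. For a test function $\psi$ put
\[
\delta_F^X(\psi)=\int\psi\,d|\partial F|-\int_F\ip{X}{\nabla\psi}
=\lim_{k\to\infty}\int\psi\,\big(1-\ip{X^k}{\nu}\big)\,d|\partial F| .
\]
Thus $\delta^X_F$ is a nonnegative measure carried by $\partial F$. We say that $F$ is \emph{calibrated} if $\delta_F^X=0$. The first formula and the usual properties of perimeter give the following.

\begin{enumerate}
\item[(D1)] For $\psi\ge0$, $\delta^X_F(\psi)$ is lower semicontinuous under $L^1_{loc}$ convergence of $F$ together with weak$^*$ convergence of $X$.
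\item[(D2)] $\delta_{F\cup F'}+\delta_{F\cap F'}\le\delta_F+\delta_{F'}$.
\item[(D3)] A calibrated set minimizes perimeter, and so has smooth boundary.
\end{enumerate}

A co-oriented surface is an \emph{$X$-surface} if it is locally the boundary of a calibrated set, with the outward co-orientation. Equivalently, $\ip{X^k}{\nu}\to1$ in $L^1_{loc}$ of the surface. An \emph{$X$-leaf} is a complete embedded $X$-surface.

\begin{lem}\label{leaves}
Let $X$ and $X_j$ denote calibrations on $\BH$.
\begin{enumerate}
\item Every $X$-leaf is area minimizing.
\item Two $X$-surfaces through a point coincide near it, with their co-orientations. In particular the image of a complete immersed $X$-surface is an $X$-leaf.
\item If $X_j\to X$ weakly$^*$, then any pointed limit of $X_j$-leaves is an $X$-leaf.
\item Every properly embedded area minimizing surface is an $X$-leaf for some $X$.
\end{enumerate}
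\end{lem}

\begin{pf}
(1) Let $S$ be a compact subdomain of the leaf. The $2$-form dual to $X^k$ is closed and has comass at most $1$. So every integral current with boundary $\partial S$ has mass at least $\int_S\ip{X^k}{\nu}$, which tends to $\area(S)$.

(2) Let $F,F'$ be the two calibrated sets near the common point $p$. By (D2), $F\cap F'$ and $F\cup F'$ are calibrated. If the boundary of one of them passes through $p$, it touches both $\partial F$ and $\partial F'$ from one side, and the maximum principle gives $F=F'$ near $p$. Otherwise $F'$ is the complement of $F$ near $p$. Then $0=\delta_F+\delta_{F'}=2|\partial F|$, which is absurd.

(3) The leaves are stable by (1), so the convergence is smooth. Apply (D1) and (2).

(4) The surface bounds a perimeter minimizing set $E$. Take a ball $B$ with $\partial B$ transverse to $\partial E$. Smoothing $1_E$ in the normal direction, we get functions $u_k$ which converge to $1_E$ in $L^1(B)$ and in $L^1(\partial B)$, with $\int_B|\nabla u_k|\to|\partial E|(B)$. The coarea formula and the minimality of $E$ give
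\[
\inf_{f\in C_c^\infty(B)}\int_B|\nabla(u_k+f)|\ \ge\ |\partial E|(B)-\int_{\partial B}|u_k-1_E| .
\]
By the Hahn--Banach theorem this infimum equals $-\int_B\ip{X_k}{\nabla u_k}$ for some calibration $X_k$ on $B$. Hence the nonnegative function $|\nabla u_k|+\ip{X_k}{\nabla u_k}$ tends to $0$ in $L^1(B)$. Multiplying by a test function and integrating by parts, we see that a weak$^*$ limit of the $X_k$ calibrates $E$ in $B$. Now let $B$ exhaust $\BH$ and use (D1).
\end{pf}

Let $\sigma$ be a closed union of $X$-leaves. The normal $\nu$ is uniformly continuous on $\sigma$. Otherwise we could move pairs of nearby points to a fixed point by isometries, and (3) would give two leaves contradicting (2). With the curvature bound, this shows that $\sigma$ is a co-oriented lamination. So each of its points has a \emph{flow box}, with smooth coordinates $(y,t)\in\mathbf D^2\times(-1,1)$, in which $\sigma$ is a closed union of disjoint graphs over $\mathbf D^2$, co-oriented upwards. We call these graphs \emph{plaques}.

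\subsection{The Lamination}

Fix a smooth simple closed curve $\Gamma$ and a properly embedded area minimizing surface $M$ with $\PI M=\Gamma$. Put $\C=CH(\Gamma)$. Let $\mathcal X$ be the set of calibrations $X$ on $\BH$ for which $M$, with a fixed co-orientation, is an $X$-leaf. For $X\in\mathcal X$, let $\sigma(X)$ be the union of all $X$-leaves contained in $\C$. By Lemma \ref{leaves}, $\mathcal X$ is nonempty and weak$^*$ compact, and $\sigma(X)$ is closed.

For small $h$, the set $\C\cap\{z\le h\}$ lies in $N_h=N_h(\Gamma)$, and $\C\cap\{z\ge h\}$ is compact. By Lemma \ref{collar}, every leaf of $\sigma(X)$ meets every rung, and so has asymptotic boundary $\Gamma$. Two points of $\C$ on one rung are at distance $O(h)$, so all leaves cross the rungs in the same direction. A proper leaf separates $\BH$, so its crossings of a rung must alternate in direction. Therefore \emph{a proper leaf meets each rung exactly once}. In particular it is either a plane or a surface of positive genus with one end.

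\begin{lem}\label{maximal}
There is an $X\in\mathcal X$ such that $H^1(G;\BR)=0$ for every component $G$ of $\BH-\sigma(X)$.
\end{lem}

\begin{pf}
Fix a finite measure $\mu$ on $\BH$ of full support. By Lemma \ref{leaves}(3) and Fatou's lemma, the function
\[
X\longmapsto\int\min\{1,\dist(p,\sigma(X))\}\,d\mu(p)
\]
is lower semicontinuous on $\mathcal X$. Let $X$ minimize it, and put $\sigma=\sigma(X)$. Then no $Y\in\mathcal X$ has $\sigma(Y)\supsetneq\sigma$. Suppose that a component $G$ of $\BH-\sigma$ carries a closed $1$-form $\omega$ with period $1$ along some loop. We will construct such a $Y$.

Let $\C'$ be the closed $1$-neighborhood of $\C$. The complement of the closed $\frac12$-neighborhood of $\C$ is homeomorphic to $(\Si-\Gamma)\times\BR$, by means of the normal rays. So its two components are simply connected, and each either lies in $G$ or misses $G$. After subtracting an exact form, we may assume that $\omega=0$ on $G-\C'$.

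\smallskip
\noindent{\bf Step 1:} \emph{Duality.} Let $B_n$ be the open ball of radius $n$ about a fixed point, and put
\[
K_n=\{p\in G\cap B_n:\dist(p,\sigma)>1/n\},\qquad U_n=B_n\cup\inte\C' .
\]
For vector fields $Y$ with $|Y|\le1$ and $Y=X$ outside $K_n$, and for $f\in C_c^\infty(U_n)$, consider
\[
\Phi(Y,f)=\int_{K_n}\ip{Y}{\omega+df}-\ip{X}{df}.
\]
The infimum over $f$ is $\int_{K_n}\ip{Y}{\omega}$ if $\operatorname{div}Y=0$ in $U_n$, and is $-\infty$ otherwise. The supremum over $Y$ is $\int_{K_n}|\omega+df|-\ip{X}{df}$. The function $\Phi$ is affine in each variable, and it is weak$^*$ continuous on the compact convex set of fields $Y$. So $\max_Y\inf_f\Phi=\inf_f\max_Y\Phi$ by the minimax theorem \cite{Fa}.

A maximizer $Y_n$ is a calibration on $U_n$, so $\int_{K_n}\ip{Y_n}{df}=\int_{K_n}\ip{X}{df}$ for all $f$. Hence there is an $f_n\in C^\infty_c(U_n)$ with
\begin{equation}\label{gap}
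\int_{K_n}|\omega+df_n|-\ip{Y_n}{\omega+df_n}\ <\ \frac1n .
\end{equation}
The integrand is nonnegative. Pass to a subsequence along which $Y_n\to Y$ weakly$^*$. Then $Y$ is a calibration on $\BH$. As $Y_n=X$ near $\sigma$, (D1) shows that every leaf of $\sigma$ is a $Y$-leaf. Thus $Y\in\mathcal X$ and $\sigma(Y)\supset\sigma$.

\smallskip
\noindent{\bf Step 2:} \emph{A new surface.} Let $\varphi$ be a primitive of $\omega$ on the universal cover $\widetilde G$, and put $u_n=\varphi+f_n$. There is a deck transformation $g$ with $u_n\circ g=u_n+1$. Fix a small ball $b\subset\widetilde G$, let $m_n$ be a median of $u_n$ on $b$, and put
\[
w_n=\min\{1,\max\{0,u_n-m_n\}\}.
\]
Then $w_n=0$ on at least half of $b$, and $w_n=1$ on at least half of $g(b)$. For a test function $\psi\ge0$ on $\widetilde G$ and large $n$, (\ref{gap}) gives
\[
\int\psi|\nabla w_n|+\int w_n\ip{Y_n}{\nabla\psi}=\int\psi\,\big(|\nabla w_n|-\ip{Y_n}{\nabla w_n}\big)\le\frac{C_\psi}{n}.
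\]
So $w_n$ is bounded in $BV_{loc}$, and a subsequence converges in $L^1_{loc}$ to a function $w$. By lower semicontinuity and the coarea formula,
\[
\int_0^1\delta^Y_{\{w<t\}}(\psi)\,dt=\int\psi\,|Dw|+\int w\ip{Y}{\nabla\psi}\le0 .
\]
Hence $F=\{w<t\}$ is calibrated by $Y$ for some $t\in(0,1)$. It contains half of $b$ and misses half of $g(b)$. As $\widetilde G$ is connected, $S=\partial F$ is a nonempty $Y$-surface, and it is a closed subset of $\widetilde G$.

\smallskip
\noindent{\bf Step 3:} \emph{$S$ projects into $\C'$.} Let $H\subset G$ be a closed half space disjoint from $\C'$. On $H$ let $r$ be the distance to $\partial H$, and put $\theta=\tanh r$, so that $\Delta r=2\theta$. For $n\ge2$, the support of $f_n$ meets $H$ in a compact subset of $K_n$. Integration by parts gives
\[
\int_H\theta|\nabla f_n|\ge-\int_H\theta\ip{\nabla r}{\nabla|f_n|}=\int_H(\theta'+2\theta^2)|f_n|,
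\qquad
\int_H\theta\ip{Y_n}{\nabla f_n}\le\int_H\theta'|f_n| .
\]
Since $\omega=0$ on $H$, (\ref{gap}) now gives $2\int_H\theta^2|f_n|<1/n$. Therefore $w$ is constant on each lift of $\inte H$. These open half spaces cover $G-\C'$, and the claim follows.

\smallskip
\noindent{\bf Step 4:} \emph{$S$ is complete.} Let $Q$ be a flow box of $\sigma$, and let $V\subset G$ be a component of $Q-\sigma$. Then $V=\{a^-(y)<t<a^+(y)\}$, where the graph of $a^\pm$ is a plaque or an end of the box. Choose a lift of $V$ to $\widetilde G$, and let $F_V\subset V$ be the projection of the part of $F$ in this lift. Put
\[
F_\e=\big(F_V\cup\{t<a^-+\e\}\big)\cap\{t<a^+-\e\},
\]
omitting the union or the intersection at an end of the box. The set $F_V$ is calibrated in $V$. So by (D2), on any compact subset of $Q$ and for small $\e$,
\[
\delta^Y_{F_\e}\le\delta^Y_{\{t<a^-+\e\}}+\delta^Y_{\{t<a^+-\e\}} .
\]
On each test function the right side is continuous in $\e$. It vanishes at $\e=0$, because the plaques are $Y$-surfaces. By (D1), $F_V\cup\{t\le a^-\}$ is calibrated in all of $Q$. By (D3) and Lemma \ref{leaves}(2), its boundary coincides with a plaque near any point where it meets one. Hence $V\cap\partial F_V$ does not accumulate on $\sigma$ in $Q$.

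A divergent path of finite length in $S$ would project to a path converging to a point of $\sigma$, and its tail would lie in one lift of such a $V$. We have just excluded this, so $S$ is complete.

\smallskip
A component of $S$ therefore projects onto a $Y$-leaf in $G\cap\C'$. By Lemma \ref{collar}(1) this leaf lies in $\C$. Thus $\sigma(Y)\supsetneq\sigma$, which is a contradiction.
\end{pf}

\subsection{Non-properly Embeddedness}

We now find the plane on the boundary of a suitable complementary region.

\begin{thm}\label{smooth}
Let $\Gamma$ be a smooth simple closed curve in $\Si$ which bounds a properly embedded area minimizing surface $M$ of positive genus. Then on each side of $M$ there is a complete, non-properly embedded, area minimizing plane $\Sigma$ with $\PI\Sigma=\Gamma$.
\end{thm}

\begin{pf}
Let $E$ be a component of $\BH-M$. Choose the model so that the component $\Omega$ of $\Si-\Gamma$ adjacent to $E$ is bounded in $\BR^2$. Co-orient $M$ out of $E$, and let $s$ increase out of $\Omega$. Let $\sigma=\sigma(X)$ be given by Lemma \ref{maximal}. All its leaves are area minimizing and span $\Gamma$, so it suffices to find a non-proper, simply connected leaf in $E$. We fix $h$ so that the description of the collar is valid in $N_{2h}$.

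\smallskip
\noindent{\bf Step 1:} \emph{Choice of the region.} Let $\chi$ be a smooth nondecreasing function with $\chi(r)\le r$, with $\chi(r)=r$ for $r\le h$, and with $\chi$ constant for $r\ge2h$. Let $\Pi$ be the graph $z=\chi(\dist(x,\Gamma))$ over $\Omega$, co-oriented upwards. The closed region under $\Pi$ misses $\C$, and $\Pi\cap N_h=\{s=-z\}$. We regard $\Pi$ as an auxiliary leaf.

Consider $\Pi$ and all proper planes among the leaves of $\sigma$ in $E$. Each of them meets a fixed rung $I$ once, and we order them along $I$. There is a highest one. Indeed, a sequence of proper planar leaves bounds calibrated sets, so it subconverges smoothly with multiplicity one. The limit is a proper leaf whose part in $\{z\ge h\}$ is a disk. So it is a plane, it is not $M$, and it lies in $E$.

Call the highest one $D$. No leaf meets $I$ just above $D$. This is clear if $D=\Pi$. Otherwise, such a leaf would contain a graph over the compact disk $D\cap\{z\ge h/2\}$. By Lemma \ref{collar}(2) it would continue as a graph over $\Gamma\times(0,h]$, and so it would be a higher proper plane in $E$.

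Let $W$ be the component of $\BH-(\sigma\cup\Pi)$ which contains the points of $I$ just above $D$. It lies between $D$ and $M$. Either $W$ is a component of $\BH-\sigma$, or it is obtained from one by removing the region under $\Pi$, which does not change the homotopy type. Hence $H_1(W;\BR)=0$.

Let $\widehat W$ be the completion of $W$ in its path metric. This is a $3$-manifold, and each of its boundary components is a copy of a leaf. We call a boundary component a \emph{floor} if its co-orientation points into $\widehat W$, and a \emph{ceiling} otherwise.

\smallskip
\noindent{\bf Step 2:} \emph{$\widehat W$ is a product outside a compact set.} This is Dippolito's decomposition \cite{Di}, and we recall the argument. Choose a smooth vector field $\xi$ which is positively transverse to $\sigma\cup\Pi$ and tangent to the rungs of $N_h$. The set $W\cap\{z\le h\}$ lies in $N_h$, and it is filled by segments of rungs which run from a floor to a ceiling.

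The set $W\cap\{z\ge h\}$ is bounded. Cover the part of $\sigma\cup\Pi$ in its closure by finitely many flow boxes in which $\xi$ is vertical, each compactly contained in a larger one. In each box, all but at most two complementary components lie between two plaques. The exceptional components in $W$, together with the part of $W\cap\{z\ge h\}$ outside the boxes, are relatively compact in $\widehat W$.

So outside a compact set, every point of $\widehat W$ lies on an orbit of $\xi$ of bounded length from a floor to a ceiling. Let $T$ be the union of the floors, with the interior of a large compact subsurface removed. We obtain
\[
\widehat W=W_0\cup(T\times[0,1]),\qquad W_0\cap(T\times[0,1])=\partial T\times[0,1],
\]
where $W_0$ is a compact $3$-manifold and $\partial T$ is a finite union of circles.

\smallskip
\noindent{\bf Step 3:} \emph{At least two boundary components of $\widehat W$ are planes.} Since $\widehat W$ is connected, every component of $T$ has nonempty boundary. So $T$ and $\partial\widehat W$ have finitely many components. Choose an essential loop in each component of $\partial\widehat W$ which is not simply connected.

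Choose a compact subsurface $T'\subset T$ which contains a neighborhood of $\partial T$, meets each component of $T$ in a connected set, and is so large that these loops lie in $W_0\cup(T'\times[0,1])$. Add to $T'$ the compact components of $\overline{T-T'}$, and transfer $T'\times[0,1]$ to $W_0$. After this change:
\begin{enumerate}
\item[(a)] each component of $\partial\widehat W$ meets $W_0$ in a connected surface, which contains the chosen loop if there is one;
\item[(b)] $T$ has no compact component.
\end{enumerate}
By (b), $H_1(\partial T)\to H_1(T)$ is injective, with real coefficients. In the exact sequence
\[
H_1(\partial T)\to H_1(W_0)\oplus H_1(T)\to H_1(\widehat W)=0,
\]
any element $(c,0)$ comes from a class which vanishes in $H_1(T)$. Hence $H_1(W_0)=0$. The first Betti number of a compact orientable $3$-manifold is at least the total genus of its boundary, so $\partial W_0$ is a union of spheres.

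As the leaves are noncompact, one of these spheres contains some of the annuli $\partial T\times[0,1]$. At least two components of the complement of the annuli in this sphere are disks. By (a), these disks are the intersections of $W_0$ with two different components of $\partial\widehat W$, and both of those components are simply connected.

\smallskip
The leaf $D$ occurs only once in $\partial\widehat W$. So there is a simply connected leaf $\Sigma$ of $\sigma$ which lies above $D$ and in $\overline E$. It is not $M$, so it lies in $E$. By the choice of $D$, it is not proper.
\end{pf}

\subsection{The Curves}

Every smooth simple closed curve in $\Si$ bounds a properly embedded area minimizing surface \cite{An,HL}. Positive genus is known to occur \cite{MW}. We force it with two linked tunnels of the kind used by Hass \cite{Ha}.

\begin{cor}\label{dense}
Every smooth simple closed curve in $\Si$ bounds an area minimizing plane. The curves which bound a non-proper one include a $C^0$-open and dense set of smooth simple closed curves. In particular, they include real analytic curves.
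\end{cor}

\begin{pf}
The surface $M$ is a plane or has positive genus, so the first statement follows from Theorem \ref{smooth}.

Let $D_1,D_2$ be disjoint closed round disks in one component of $\Si-\Gamma$. The half spaces over them lie on one side $E$ of $M$. Suppose that these half spaces are at distance $d\le\frac12$. In coordinates about their common perpendicular, the metric is $d\rho^2+\sinh^2\!\rho\,d\vartheta^2+\cosh^2\!\rho\,dt^2$ and the half spaces are $\{\pm t\ge d/2\}$. Put $Z=\{\rho<1,\ |t|<d/2\}$. Comparing $E$ with $E\cup Z$ gives $\area(M\cap Z)\le\pi d\sinh2<6$.

If almost every $t$-segment of $Z$ met $M$, then almost every one would meet it at least twice. Projection to $\{t=0\}$ does not increase area, so we would have $\area(M\cap Z)\ge4\pi(\cosh1-1)>6$. Hence some $t$-segment of $Z$ joins the two half spaces inside $E$.

Now take round circles $S,S'\subset\BR^2$ which cross orthogonally at $p$ and $q$. Place two very small disks as above, centered on $S$ on either side of $p$, and disjoint from $S'$. Let $A$ be their union with the long arc of $S$ between them. Define $A'$ in the same way from $S'$ and $q$. Then $A$ and $A'$ are disjoint.

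Suppose that $\Gamma$ separates $A$ from $A'$. On one side of $M$ there is a loop which follows $A$ at a very small height and closes up through the half spaces and the $t$-segment near $p$. On the other side there is a similar loop for $A'$. The first passes over the second near $p$ and under it near $q$, so their linking number is $\pm1$. If $M$ were a plane, both of its sides would have trivial first homology, by the Mayer--Vietoris sequence. So $M$ has positive genus.

Separating some M\"obius image of $A$ from the corresponding image of $A'$ is a $C^0$-open condition on $\Gamma$. It is also dense. Indeed, take a small disk which meets a given curve in one arc, put a copy of $A\cup A'$ in it, and reroute the arc inside the disk so that it separates the two sets. Finally, real analytic curves are dense among smooth ones.
\end{pf}

\section{The Construction with Bridges}

This construction uses only Lemma \ref{collar} from the previous section. Call a least area plane \emph{tame} if every component of its intersection with a closed ball is compact. When the boundary sphere is transverse to the plane, these components are disks by the convex hull property, and each of them separates the ball. For a smooth simple closed curve $J$, let $\PP(J)$ be the set of proper least area planes with asymptotic boundary $J$. It is nonempty by \cite{So,Co1}.

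\subsection{The Bridges}

The first lemma is a pointed version of the usual compactness theorem (compare \cite{Ga2}).

\begin{lem}\label{compact}
Let $\Sigma_k$ be proper least area planes, and let $p_k\in\Sigma_k$ converge to $p\in\BH$. Then a subsequence of $(\Sigma_k,p_k)$ converges to a tame least area plane $(\Sigma,p)$, with multiplicity one on compact subdisks of $\Sigma$.
\end{lem}

\begin{pf}
A subsequence has a smooth pointed limit, whose image $\Sigma$ is embedded by the maximum principle. Let $B$ be a ball about $p$ with $\partial B$ transverse to $\Sigma$ and to all $\Sigma_k$. Let $\Delta_k$ and $\Delta$ be the components of $\Sigma_k\cap B$ and $\Sigma\cap B$ through the base points. Since $\Delta_k$ is a least area disk with boundary in $\partial B$, its area is at most $\area(\partial B)$.

The same bound in a larger ball, together with the curvature bound, bounds the intrinsic diameter of $\Delta_k$ and shows that $\Delta$ is compact. So for large $k$, $\Delta_k$ lies in a thin tubular neighborhood of $\Delta$ and covers it. The surface $\Delta$ is two-sided, so the sheets of $\Delta_k$ are ordered. As $\Delta_k$ is connected, there is only one sheet. Hence $\Delta$ is a least area disk, and these disks exhaust $\Sigma$.
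\end{pf}

The next lemma uses a surgery of the kind found in \cite{HS}.

\begin{lem}\label{onesheet}
Let $\Sigma$ be a tame least area plane, and let $\Lambda$, $\alpha$ and $h$ be as in Lemma \ref{collar}(2), with $\alpha$ an arc. Then $\Sigma\cap N_h(\alpha)$ is either empty or a single graph over $\alpha\times(0,h]$. In the second case, the two sides of $\alpha$ lie in different components of $\Si-\PI\Sigma$.
\end{lem}

\begin{pf}
Each component of $\Sigma\cap N_h(\alpha)$ is a graph. Suppose that there are two. Their intersection points with a rung lie in one component of the intersection of $\Sigma$ with a large ball. This disk separates the ball, so its crossings of the rung alternate in direction. Hence there are two graphs $S_1,S_2$ with opposite co-orientations.

Join $S_1$ to $S_2$ by a path in $\Sigma$, and prolong it downwards at both ends. We get a simple path $\gamma\subset\Sigma$ whose ends lie on one rung, at some height $h_1$, and which otherwise lies in $\{z>h_1\}$. Let $\tau$ be the segment of the rung between its ends. For $\e<h_1$ put $D_i=S_i\cap\{\e\le z\le h_1\}$, with the orientation of $\Sigma$.

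The loop $\ell=\partial D_1*\gamma*\partial D_2*\gamma^{-1}$ is a limit of boundaries of thin regular neighborhoods of $D_1\cup\gamma\cup D_2$ in $\Sigma$. These neighborhoods are least area disks. So every disk spanning $\ell$ has area at least $\area(D_1)+\area(D_2)$, which tends to $\infty$ as $\e\to0$.

On the other hand, the segments of rungs between $\partial D_1$ and $\partial D_2$ form an annulus. Its area is bounded independently of $\e$, because the segments at height $z$ have hyperbolic length $O(z)$. Since the co-orientations are opposite, the annulus cut along $\tau$ is a disk with boundary $\partial D_1*\tau*\partial D_2*\tau^{-1}$. Attaching two copies of a fixed disk spanning $\gamma\cup\tau$, we get a disk of bounded area spanning $\ell$. This is a contradiction.

Finally, suppose that there is one graph, and that the two sides of $\alpha$ lie in the same component of $\Si-\PI\Sigma$. Then the ends of a rung can be joined outside $CH(\PI\Sigma)$. This gives a loop which crosses $\Sigma$ exactly once. That is impossible, since the component through the crossing point separates a large ball containing the loop.
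\end{pf}

We note a consequence.

\begin{enumerate}
\item[$(*)$] A tame least area plane whose asymptotic boundary lies in a finite disjoint union of smooth simple closed curves belongs to $\PP(J)$ for one of these curves $J$.
\end{enumerate}
Indeed, the plane is unbounded, so it meets some collar $N_h(J)$. By Lemma \ref{onesheet} it meets this collar in a single graph over $J\times(0,h]$. The boundary circle of this graph cuts the plane into the graph and a compact disk.

Let $J,J'$ be disjoint smooth simple closed curves, and let $\alpha$ be a smooth arc from $J$ to $J'$ which meets them transversely and only at its ends. A \emph{band sum of width $\e$} is a smooth simple closed curve obtained by deleting small arcs of $J$ and $J'$ around the ends of $\alpha$ and inserting two parallel copies of $\alpha$. All changes are made within distance $\e$ of $\alpha$.

\begin{lem}\label{bridge}
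Let $J_k$ be band sums of $J$ and $J'$ along $\alpha$ with widths tending to $0$, or let $J_k\to J$ smoothly. Let $\Sigma_k\in\PP(J_k)$, and let $I$ be a sufficiently low rung over a point of $J$ which is not on $\alpha$. Then for large $k$ there are points $p_k\in\Sigma_k\cap I$, and a subsequence of $(\Sigma_k,p_k)$ converges to a plane in $\PP(J)$.
\end{lem}

\begin{pf}
For large $k$ the ends of $I$ lie on opposite sides of $\Sigma_k$, so $p_k$ exists. Let $\Sigma$ be a limit given by Lemma \ref{compact}. If $J_k\to J$ smoothly, then $\PI\Sigma\subset J$ by the convex hull property, and $(*)$ applies.

For band sums, we get $\PI\Sigma\subset J\cup\alpha\cup J'$. The two sides of $\alpha$ lie in the same component of the complement of this set. By Lemma \ref{onesheet}, $\Sigma$ misses a collar of every interior subarc of $\alpha$. So $\PI\Sigma\subset J\cup J'$. Since $\Sigma$ meets $I$, we have $\Sigma\in\PP(J)$ by $(*)$.
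\end{pf}

\subsection{The Sequence and the Limit}

We now alternate two operations. The first adds a sheet, and the second makes the region containing the curve thinner.

\begin{thm}\label{wild}
There is a simple closed curve $\Gamma$ in $\Si$, equal to a round circle outside an arbitrarily small set, and a tame least area plane $\Sigma$ with $\PI\Sigma=\Gamma$ which is a submanifold of $\BH$ and is not proper.
\end{thm}

\begin{pf}
Let $J_0$ be a round circle. Let $Q_0$ be a small closed square, of diameter less than $1$, with two opposite corners $a,b$ on $J_0$. Let $\beta$ be the closure of $J_0-Q_0$. Fix a low rung $I$ in the interior of a collar of a subarc of $\beta$, taking $\Lambda=J_0\cup Q_0$. If a smooth simple closed curve $J$ agrees with $J_0$ outside $Q_0$, then by Lemma \ref{onesheet} each $\Sigma\in\PP(J)$ meets $I$ in a single point $p(\Sigma)$.

Let $C_0\subset\inte Q_0-J_0$ be a round circle. The only element of $\PP(C_0)$ is a geodesic plane. Fix an open ball $B$ which meets this plane in area greater than $1$.

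We construct smooth simple closed curves $J_n$ and $C_n$, radii $R_n$, and nested closed disks $Q_n$. Each $Q_n$ is parametrized by $[0,1]\times[-1,1]$, with $a$ and $b$ at the corners $(0,1)$ and $(1,-1)$. Write $\pi_n:Q_n\to[0,1]$ for the first coordinate. We require the following.
\begin{enumerate}
\item[(a)] $J_n$ consists of $\beta$ and an open arc in $\inte Q_n$, and $C_n\subset\inte Q_n-J_n$.
\item[(b)] Every $P\in\PP(C_n)$ has $\area(P\cap B)>1$.
\item[(c)] For $1\le i\le n$ and every $\Sigma\in\PP(J_n)$, the open intrinsic ball of radius $R_i$ about $p(\Sigma)$ meets $B$ in area greater than $i$.
\item[(d)] The fibers of $\pi_n$ have diameter less than $2^{-n}$.
\end{enumerate}
These hold for $n=0$. Properties (b) and (c) persist when the curve is replaced by a sufficiently thin band sum with another curve, along a given arc in $\inte Q_n$. Otherwise Lemma \ref{bridge} would give a limit plane violating them. In the same way, (b) persists under small smooth perturbations. Suppose now that stage $n$ has been constructed.

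\smallskip
\noindent{\bf Step 1:} \emph{Adding a sheet.} Let $C'$ be a parallel copy of $C_n$, just outside it, which still satisfies (b). Join $C'$ to $J_n$ by an arc in $\inte Q_n-C_n$, and let $J'$ be a band sum along this arc.

If the band is thin enough, every $\Sigma\in\PP(J')$ has $\area(\Sigma\cap B)>n+1$. To see this, take a sequence of planes for widths tending to $0$. By Lemma \ref{bridge} a subsequence has one pointed limit in $\PP(J_n)$ and another in $\PP(C')$. These contain compact disks which meet $B$ in areas at least $n$ and greater than $1$, respectively. The approximating disks are eventually disjoint, since otherwise the two limits would coincide. This proves the claim.

Fix such a $J'$ which also satisfies (c). Lemma \ref{bridge}, applied to the constant sequence $J'$, shows that $\PP(J')$ is compact. So there is an $R_{n+1}$ for which $J'$ satisfies (c) with $i=n+1$.

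\smallskip
\noindent{\bf Step 2:} \emph{Squeezing.} By (d) we can choose $\eta_n>0$, with $\eta_n\le\eta_{n-1}/2$ if $n\ge1$, such that for $x,y\in Q_n$
\begin{equation}\label{mesh}
|\pi_n(x)-\pi_n(y)|\le4\eta_n\quad\Longrightarrow\quad|x-y|<2^{-n}.
\end{equation}
Let $N$ be a large odd integer. In the coordinates of $Q_n$, consider for $0<i<N$ the slits
\[
\{\tfrac iN\}\times[-1+\tfrac1N,1]\quad(i\text{ odd}),\qquad
\{\tfrac iN\}\times[-1,1-\tfrac1N]\quad(i\text{ even}).
\]
After a small perturbation they are smooth and transverse to $J'\cup C_n$, and their tips are not on these curves.

We move the curves off each slit as follows. Take the crossing nearest to the tip. Form a thin band sum, along the slit, of the curve through this crossing with a tiny circle around the tip. This removes the crossing, creates no new one, and keeps the two curves disjoint. It also preserves (b) and (c). After finitely many such moves we obtain curves $J_{n+1}$ and $C_{n+1}$ which miss all the slits.

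Remove from $Q_n$ thin neighborhoods of the slits which miss these curves. What remains is a disk $Q_{n+1}$ which winds from $a$ to $b$ through $N$ columns. Parametrize it by its short cross sections, so that $\pi_{n+1}$ runs through $[\frac{i-1}N,\frac iN]$ in the $i$-th column. For large $N$ we get (d) for $n+1$, and also $|\pi_{n+1}-\pi_n|\le\eta_n$ on $Q_{n+1}$. This completes the induction.

\smallskip
\noindent{\bf Step 3:} \emph{The limit.} On the continuum $K=\bigcap Q_n$, the functions $\pi_n$ converge uniformly to a function $\pi$ with $|\pi-\pi_n|\le2\eta_n$. By (\ref{mesh}), $\pi$ is injective. As $\pi(a)=0$ and $\pi(b)=1$, the set $K$ is an arc from $a$ to $b$. So $\Gamma=K\cup\beta$ is a simple closed curve.

Choose $\Sigma_n\in\PP(J_n)$, and let $(\Sigma,p)$ be a limit of $(\Sigma_n,p(\Sigma_n))$ given by Lemma \ref{compact}. It is a tame least area plane. By (c), $\Sigma\cap\overline B$ has infinite area, so $\Sigma$ is not proper.

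The convex hull property gives $\PI\Sigma\subset\Gamma$. Since $\Sigma$ meets $I$, Lemma \ref{onesheet} shows that $\PI\Sigma$ separates $\Si$. No proper closed subset of $\Gamma$ does so, and hence $\PI\Sigma=\Gamma$.

Finally, suppose that $\Sigma$ is not a submanifold. Then some points $q_j\in\Sigma$ diverge in $\Sigma$ but converge in $\BH$ to a point $q\in\Sigma$. By the maximum principle, $(\Sigma,q_j)$ subconverges to $(\Sigma,q)$. Following a path from $q$ to $p$, we find points which diverge in $\Sigma$ and converge to $p$ in $\BH$. This is impossible, because by Lemma \ref{onesheet} the plane is a single graph near $p$.
\end{pf}

\section{Final Remarks}

By $(*)$, a tame least area plane with smooth asymptotic boundary is proper. So the planes of Theorem \ref{smooth} cannot be tame, and the curve of Theorem \ref{wild} cannot be smooth everywhere. In this sense the two theorems complement each other.

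They also show where the argument of \cite{Co2} breaks down, in two independent places (we use the numbering of the arXiv version). Lemma 2.3 there says that the plane meets almost every ball in a union of disks, and these disks are then treated as compact. This amounts to assuming that the plane is tame, which fails in Theorem \ref{smooth}.

The Key Lemma there says that the disks whose boundaries do not wind around $\Gamma$ leave every compact set as the ball grows. In Theorem \ref{wild}, infinitely many disks in any large ball reach $B$. Only finitely many of them can wind around $\Gamma$, since the plane has a single sheet along $\beta$. So the Key Lemma fails for this plane. Its proof asserts, without justification, that least area annuli whose boundary curves converge to $\Gamma$ from both sides leave every compact set.

The existence of some proper least area plane for each simple closed curve \cite{So,Co1} is not affected. However, by Corollary \ref{dense}, statements about generic uniqueness of least area planes with smooth boundary have to be restricted to proper planes.

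We leave two questions open. We do not know whether a smooth simple closed curve can bound a non-proper least area plane which is a submanifold, since the planes of Theorem \ref{smooth} may accumulate on themselves. We also do not know whether a smooth curve, all of whose proper area minimizing surfaces are planes, can bound a non-proper area minimizing plane.

\begin{thebibliography}{CMT}

\bibitem[An]{An} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. {\bf 69} (1982) 477--494.

\bibitem[Ba1]{Ba1} A. Backus, \emph{The canonical lamination calibrated by a cohomology class}, arXiv:2412.00255.

\bibitem[Ba2]{Ba2} A. Backus, \emph{The max flow/min cut theorem for currents and laminations}, arXiv:2501.00974.

\bibitem[Ban]{Ban} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 6} (1989) 95--138.

\bibitem[BC]{BC} V. Bangert and X. Cui, \emph{Calibrations and laminations}, Math. Proc. Cambridge Philos. Soc. {\bf 162} (2017) 151--171.

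\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi, \emph{The Calabi--Yau conjectures for embedded surfaces}, Ann. of Math. {\bf 167} (2008) 211--243.

\bibitem[Co1]{Co1} B. Coskunuzer, \emph{Properly embedded least area planes in Gromov hyperbolic $3$-spaces}, Proc. Amer. Math. Soc. {\bf 136} (2008) 1427--1432.

\bibitem[Co2]{Co2} B. Coskunuzer, \emph{Least area planes in hyperbolic $3$-space are properly embedded}, Indiana Univ. Math. J. {\bf 58} (2009); arXiv:0712.0662.

\bibitem[Co3]{Co3} B. Coskunuzer, \emph{Non-properly embedded minimal planes in hyperbolic $3$-space}, arXiv:1101.3843.

\bibitem[Co4]{Co4} B. Coskunuzer, \emph{$H$-surfaces with arbitrary topology in hyperbolic $3$-space}, arXiv:1311.4629.

\bibitem[CMT]{CMT} B. Coskunuzer, W.H. Meeks and G. Tinaglia, \emph{Non-properly embedded $H$-planes in $\mathbb{H}^3$}, J. Differential Geom. {\bf 105} (2017) 405--425.

\bibitem[Di]{Di} P. Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. {\bf 107} (1978) 403--453.

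\bibitem[Fa]{Fa} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. {\bf 39} (1953) 42--47.

\bibitem[Fe]{Fe} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. {\bf 24} (1974) 351--407.

\bibitem[Ga1]{Ga1} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. {\bf 18} (1983) 445--503.

\bibitem[Ga2]{Ga2} D. Gabai, \emph{On the geometric and topological rigidity of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. {\bf 10} (1997) 37--74.

\bibitem[Gi]{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem[HL]{HL} R. Hardt and F.H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. {\bf 88} (1987) 217--224.

\bibitem[Ha]{Ha} J. Hass, \emph{Intersections of least area surfaces}, Pacific J. Math. {\bf 152} (1992) 119--123.

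\bibitem[HS]{HS} J. Hass and P. Scott, \emph{The existence of least area surfaces in $3$-manifolds}, Trans. Amer. Math. Soc. {\bf 310} (1988) 87--114.

\bibitem[HW]{HW} D. Hoffman and B. White, \emph{Limiting behavior of sequences of properly embedded minimal disks}, arXiv:1706.06186.

\bibitem[La]{La} U. Lang, \emph{The existence of complete minimizing hypersurfaces in hyperbolic manifolds}, Internat. J. Math. {\bf 6} (1995) 45--58.

\bibitem[MW]{MW} F. Martin and B. White, \emph{Properly embedded, area-minimizing surfaces in hyperbolic $3$-space}, J. Differential Geom. {\bf 97} (2014) 515--544.

\bibitem[MR]{MR} W.H. Meeks and H. Rosenberg, \emph{The minimal lamination closure theorem}, Duke Math. J. {\bf 133} (2006) 467--497.

\bibitem[Sc]{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, Ann. of Math. Stud. {\bf 103} (1983) 111--126.

\bibitem[So]{So} T. Soma, \emph{Existence of least area planes in hyperbolic $3$-space with co-compact metric}, Topology {\bf 43} (2004) 705--716.

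\end{thebibliography}

\end{document}
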